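\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{String vertices and the boundary of Deligne-Mumford space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Disc}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\cmod}{\overline{\mathcal M}}
\newcommand{\Fk}{\mathfrak F}
\newcommand{\Fbar}{\overline{\mathfrak F}}
\newcommand{\W}{\mathfrak W}
\newcommand{\tr}{\triangle}
\renewcommand{\d}{\mathrm d}
\newcommand{\dhat}{\widehat{\mathrm d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{ntheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

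\begin{abstract}
Costello's Gromov-Witten potential of a topological conformal field theory is
built from the string vertices. These solve the quantum master equation in
chains on moduli spaces of curves, are unique up to homotopy, and map to the
fundamental class of Deligne-Mumford space. We give a short proof of these
three statements.

The existing homological proof obtains existence from a vanishing theorem for
the homology of moduli space. We need no such theorem. The Feynman diagrams
made from the vertices already constructed cover the boundary of
Deligne-Mumford space with multiplicity one, and this kills the obstruction to
the next vertex. The same count identifies the fundamental class.
\end{abstract}

\maketitle

\section{Notation}

The ground field $\K$ is any field containing $\Q$, and all chains and homology
groups have coefficients in it. We write $C_*$ for normalised singular chains
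and $\partial$ for their boundary. The shuffle product $a\times b$ is natural,
associative and graded commutative at chain level. Signs follow the Koszul
rule. All moduli spaces are coarse.

For $2g-2+n>0$ let
\[
X_{g,n}=\cmod_{g,n}/S_n,\qquad U_{g,n}=\M_{g,n}/S_n,\qquad
B_{g,n}=X_{g,n}\setminus U_{g,n}.
\]
The complex dimension $3g-3+n$ of $X_{g,n}$ is called the \emph{weight} of
$(g,n)$.

\section{Acknowledgements}

The theorems proved here are Costello's \cite{Cos}. The proof draws on ideas of
Zwiebach, Sen, Costello and Tu, and section~\ref{earlier} says which is whose.

\section{The Sen-Zwiebach algebra}\label{algebra}

We recall the Batalin-Vilkovisky (BV) algebra of Sen and Zwiebach \cite{SZ}, in
the form given to it in \cite{Cos}.

Let $\M(n)$ be the moduli space of compact Riemann surfaces, possibly
disconnected or empty, with $n$ disjoint numbered closed discs. The $i$th disc
is $\{|z_i|\le1\}$ for a given holomorphic coordinate $z_i$, defined on a
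neighbourhood of it. Deleting the open discs gives a surface with parameterised
boundary. We require that each component, of genus $h$ with $m$ discs,
satisfies $2h-2+m>0$.

An element $u$ of the $i$th circle acts on $\M(n)$ by replacing $z_i$ with
$u^{-1}z_i$. Let $c\in C_1(S^1)$ be the anticlockwise loop based at $1$, and
let $D_ia$ be the image of $c\times a$ under this action. Sewing by $z_iz_j=1$
defines $G_{ij}:\M(n)\to\M(n-2)$. The $D_i$ anticommute and have square zero,
and $G_{ij}D_i=G_{ij}D_j$. Put
\[
A(n)=C_*(\M(n))\otimes t_1^{-1}\cdots t_n^{-1}\K[t_1^{-1},\dots,t_n^{-1}],
\qquad \d=\partial+\sum t_iD_i .
\]
Here $t_i^{-k}$ has degree $2k-2$, and $t_i$ kills $t_i^{-1}$. Let $\Res_i$
extract the coefficient of $t_i^{-1}$. For a pair $p=\{i,j\}$ define
\[
\tr_p=G_{ij}D_i\Res_i\Res_j:A(n)\to A(n-2).
\]
This operator has degree one. It anticommutes with $\d$, and with $\tr_{p'}$
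when $p'$ is disjoint from $p$. The \emph{Sen-Zwiebach algebra} is
\[
\Fk=\bigoplus_n A(n)_{S_n},\qquad \tr=\sum_p\tr_p,\qquad \dhat=\d+\tr ,
\]
with the product given by disjoint union. It is a BV algebra: a commutative dga
with an odd operator $\tr$ of order two, such that
$\tr^2=[\d,\tr]=\tr(1)=0$.

Let $\Fk^{g,n}\subset\Fk$ be the summand of connected surfaces of genus $g$
with $n$ discs. The weight of a disconnected surface is the sum of the weights
of its components. Then $\d$ preserves weight, the product adds weights, and
$\tr$ raises weight by one.

\begin{definition}
A \emph{vertex series} is a series
\[
T=\sum_{2g-2+n>0}\lambda^{2g-2+n}\,T_{g,n},
\]
where $T_{g,n}\in\Fk^{g,n}$ has degree $6g-6+2n$, and the coefficients of the
$0$-chain $T_{0,3}$ add up to $1/6$. It \emph{solves the master equation} if
$\dhat e^T=0$.

A \emph{homotopy} is a solution of the same form with coefficients in the dga
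$\K[s,\epsilon]$, where $s$ has degree $0$ and differential $\epsilon$. Its
ends are obtained by putting $\epsilon=0$ and $s=0,1$.
\end{definition}

The variable $\lambda$ only records the Euler characteristic, which sewing
preserves. We usually leave it out.

\section{Informal outline of the proof}

\subsection{The theorems}
The following are Theorems 1 and 2 of \cite{Cos}.

\begin{ntheorem}\label{one}
There is a vertex series $S$ which solves the master equation, and any two are
homotopic. The class of $e^S$ in $\dhat$ homology is the same for all of them.
\end{ntheorem}

Let $\cmod(n)$ be the moduli space of possibly disconnected stable curves with
$n$ marked points. Let $\Fbar=\bigoplus_nC_*(\cmod(n)/S_n)$, a BV algebra with
$\tr=0$.

\begin{ntheorem}\label{two}
There is a map $\Fk\to\Fbar$ in the homotopy category of BV algebras which
takes $S$ to $\sum\lambda^{2g-2+n}[X_{g,n}]$, the series of orbifold
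fundamental classes.

More precisely, there are maps of BV algebras
$\Fk\xleftarrow{\rho}\W\xrightarrow{\sigma}\Fbar$, with $\rho$ an isomorphism
on $\dhat$ homology, such that every $S$ as in Theorem~\ref{one} lifts to a
solution of the master equation in $\lambda\W[[\lambda]]$ whose image under
$\sigma$ is a series of fundamental cycles.
\end{ntheorem}

The potential of a TCFT is constructed in \cite{Cos} from $e^S$. We have
nothing to change in that construction.

\subsection{The argument}
Suppose the master equation has been solved in weights less than $N$, and let
$(g,n)$ have weight $N$. The obstruction to finding $S_{g,n}$ is a class in
$H_{2N-1}(U_{g,n})$. Join the known vertices by plumbing, in all possible ways.
The result is a $2N$-chain in $X_{g,n}$ whose boundary is the obstruction.

Such a chain has a multiplicity at each point of $B_{g,n}$, and this
multiplicity is locally constant. Each component of $B_{g,n}$ contains a curve
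made entirely of three-pointed spheres. Only $S_{0,3}$ contributes there, and
the multiplicity is $1$. So the chain agrees with the fundamental class along
$B_{g,n}$. The difference is a chain in $U_{g,n}$, and the obstruction
therefore bounds.

For example, take $(g,n)=(1,1)$. There are three ways to plumb $S_{0,3}$ to
itself, each with coefficient $1/6$. They give a disc around the nodal cubic
with coefficient $1/2$, which is the coefficient in the orbifold fundamental
class. The rest of the $j$-line is $S_{1,1}$.

\subsection{Relations with earlier work}\label{earlier}
Costello \cite{Cos} proves existence by showing that the whole group
$H_{2N-1}(U_{g,n})$ is zero, and Costello and Zwiebach \cite[\S2.2]{CZ} give a
detailed account. The vanishing is deduced either from Harer's theorem
\cite{Har}, or from the generation of the mapping class group by Dehn twists
together with the connectedness of the boundary. The case $(0,4)$ needs its own
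argument. Theorem~\ref{two} is then proved separately, through a chain of
models ending in the real blow-ups of \cite{KSV}.

None of these ingredients is used below. Existence and the identification of
the fundamental class both come from one count, Lemma~\ref{count}, and all
$(g,n)$ are treated alike.

The picture of a vertex as the region missed by the lower Feynman diagrams is
Zwiebach's \cite{Zw}. Costello and Zwiebach \cite[\S2.4]{CZ} show that the
Feynman diagrams of a given solution represent the fundamental class. The test
at a totally degenerate curve belongs to that argument; see also
\cite[\S2.4]{Cho}. What I add is that the test can be made \emph{before} a
solution is known, and that it then produces one. The Feynman sum in
equivariant singular chains, with formal edges of degree two, appears in work
of Tu \cite{Tu}. Our algebra $\W$ is a variant of his Feynman compactification,
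in the spirit of the Boardman-Vogt construction \cite{BV}. The uniqueness proof
is the usual induction, as in \cite[\S2.3]{CZ}.

There are also geometric solutions of the master equation in other models, using
real blow-ups \cite{HVZ} or hyperbolic metrics \cite{CZ,Yu}. These rest on a
description of the corners of a compact piece of moduli space. The passage in
\cite{Yu} from the hyperbolic solution to Costello's algebra uses Harer's
theorem again.

\section{The moduli spaces}\label{facts}

Fix $(g,n)$ of weight $N$, and drop it from the notation $X,U,B$. We use three
standard facts.

\subsection{Deligne-Mumford space}\label{DM}
The variety $X$ underlies a compact connected complex orbifold of dimension
$N$. The isotropy group $\Aut x$ of a point consists of the automorphisms of
the curve, which may permute the marked points. If $N>0$ then $B$ is a
non-empty closed subvariety. A curve in $X$ has at most $N$ nodes. It has
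exactly $N$ when it is glued from three-pointed spheres, and we then call it
\emph{totally degenerate}.

Let $\Disc$ be the closed unit disc. To \emph{plumb} two discs of a surface
with parameter $q\in\Disc$, delete the points with $|z_i|<|q|^{1/2}$ or
$|z_j|<|q|^{1/2}$ and sew by $z_iz_j=q$. For $q=0$ this means joining the
centres in a node. The resulting stable curve depends continuously on $q$ and
on the surface. At a totally degenerate curve, for any choice of discs at the
nodes, the $N$ plumbing parameters form a holomorphic orbifold chart near the
origin. For all this see \cite[Chapters X--XII]{ACG}.

\subsection{Duality}\label{duality}
Since $X$ is a compact oriented rational homology manifold, Lefschetz duality
\cite[\S V.9]{Bre} gives
\[
H_{2N-j}(X,X\setminus Z)\cong H^j(Z)
\]
for closed subvarieties $Z$. This is compatible with restriction to smaller
$Z$, and takes the orbifold fundamental class $[X]$ to $1$. When $Z$ is a point
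$x$ and $j=0$, we call the resulting number the \emph{multiplicity} at $x$. By
the definition of $[X]$, an orbifold chart centred at $x$ has multiplicity
$|\Aut x|$.

The homology sequence of $(X,U)$ thus begins
\begin{equation}\label{sequence}
0\to H_{2N}(U)\to H^0(X)\to H^0(B)\xrightarrow{\ \partial\ }H_{2N-1}(U).
\end{equation}
A $2N$-chain with boundary in $U$ defines an element of $H^0(B)$, namely its
multiplicity function.

\subsection{Forgetting the discs}\label{forget}
Let $\Res=\Res_1\cdots\Res_n$. Applying $\Res$ and replacing each disc by its
centre gives a quasi-isomorphism
\[
\pi:\Fk^{g,n}\to C_*(U).
\]
This is the usual identification of the equivariant complex; compare
\cite[\S2.2.1]{CZ} and \cite[\S2]{CCT}. We recall the reason. The discs with
given centres and given tangent rays form a contractible space, so we may keep
only the rays. The torus $(S^1)^n$ then acts with finite stabilisers and
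quotient $\M_{g,n}$. Slices and Mayer-Vietoris reduce the claim to a single
orbit. The chains on an orbit are quasi-isomorphic to the exterior algebra on
the $D_i$, for which the equivariant complex is the Koszul complex. Finally,
taking $S_n$ coinvariants is exact.

\begin{lemma}\label{deep}
Every connected component of $B$ contains a totally degenerate curve.
\end{lemma}

\begin{proof}
Take a curve in the component with as many nodes as possible. Suppose its
normalisation has a piece of type $(h,m)\ne(0,3)$. Move that piece along a path
in $\cmod_{h,m}$ to a nodal curve, keeping the others fixed. This stays in $B$
and increases the number of nodes, a contradiction.
\end{proof}

\section{The Feynman sum associated to a vertex series}

Multiplication in $\Disc$ makes $C_*(\Disc)$ a commutative dga. Let $r$ be the
straight path from $0$ to $1$, and put $\delta=rc\in C_2(\Disc)$. Then
\[
\partial\delta=c,\qquad \delta c=0 .
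\]
The first equation holds because $[0]c$ is degenerate, and the second because
$c$ is odd. By the first, $\delta$ represents the complex orientation of
$\Disc$.

A \emph{matching} $\mu$ is a set of disjoint pairs of discs, possibly empty.
Plumbing these pairs, and marking the centres of the other discs, gives a map
\[
\gamma_\mu:\Disc^\mu\times\M(n)\to\cmod(n-2|\mu|).
\]
For $a\in A(n)$ put
\[
\Phi_\mu(a)=\gamma_{\mu*}\big(\delta^{\times\mu}\times\Res a\big).
\]
The sum $\Phi=\sum_\mu\Phi_\mu$ descends to a linear map $\Fk\to\Fbar$.

\begin{lemma}\label{chain}
We have
\[
\partial\Phi_\mu(a)=\Phi_\mu(\d a)+\sum_{p\in\mu}\Phi_{\mu\setminus p}(\tr_pa).
\]
Hence $\partial\Phi=\Phi\,\dhat$.
\end{lemma}

\begin{proof}
First, $\Phi_\mu(t_iD_ia)=0$. If the $i$th disc is unmatched, $\gamma_\mu$ is
invariant under its rotation, and the image of $c$ in a point is zero. If it is
matched, rotating it by $u$ has the same effect as multiplying the plumbing
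parameter by $u$, and $\delta c=0$. So the term of the Leibniz rule in which
$\partial$ falls on $\Res a$ is $\Phi_\mu(\d a)$.

In each remaining term one factor $\delta$ is replaced by $c$. Plumbing a pair
$p$ with parameter $u\in S^1$ is rotation by $u$ followed by sewing. So this
term is $\Phi_{\mu\setminus p}(\tr_pa)$.
\end{proof}

Let $\phi_{g,n}$ be the component of $\Phi$ in $C_*(X_{g,n})$, and let $(g,n)$
have weight $N$. Plumbing a pair raises weight by one. Therefore
\begin{equation}\label{weights}
\text{\emph{a surface of weight $w$ contributes to $\phi_{g,n}$ only when }}
|\mu|=N-w .
\end{equation}
In particular $\phi_{g,n}$ kills weights above $N$. In weight $N$ it is the
projection to $\Fk^{g,n}$ followed by $\pi$.

The next lemma does not assume the master equation.

\begin{lemma}\label{count}
For any vertex series $T$, the $2N$-chain $\phi_{g,n}(e^T)$ is a cycle modulo
the complement of each totally degenerate $x\in X_{g,n}$, and its multiplicity
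at $x$ is $1$.
\end{lemma}

\begin{proof}
A matching $\mu$ produces curves with at most $|\mu|$ nodes. By
\eqref{weights}, the terms of positive weight miss $x$. This leaves the term
$T_{0,3}^v/v!$, where $v=2g-2+n$. Expand it as a linear combination of ordered
$v$-tuples of spheres, each with three numbered discs. The coefficients add up
to $1/(6^vv!)$, so it is enough to show that each tuple contributes $6^vv!$.

Fix a tuple. A matching of its $3v$ discs defines a trivalent graph, whose legs
are the unmatched discs. Each contributing matching gives a map
$\Disc^N\to X_{g,n}$ in which only the origin has $N$ nodes. A three-pointed
sphere has no moduli, and has exactly one automorphism for each permutation of
its points. So the origin goes to $x$ precisely when the graph is isomorphic to
the dual graph $\Gamma$ of $x$, and moreover $\Aut x=\Aut\Gamma$. In that case
the map is an orbifold chart near the origin, and contributes $|\Aut\Gamma|$.

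The group $S_3\wr S_v$, of order $6^vv!$, acts transitively on the matchings
with graph $\Gamma$, with stabiliser $\Aut\Gamma$. There are therefore
$6^vv!/|\Aut\Gamma|$ of them, as required.
\end{proof}

\section{The master equation and the fundamental class}

For a vertex series $T$, define its \emph{error} $E$ by $\dhat e^T=Ee^T$. Since
$\tr$ has order two,
\begin{equation}\label{error}
E_{g,n}=\d T_{g,n}+\tr T_{g-1,n+2}
+\frac12\sum_{\substack{g_1+g_2=g\\ n_1+n_2=n+2}}\{T_{g_1,n_1},T_{g_2,n_2}\},
\end{equation}
and $E=\sum E_{g,n}$. Here $\{a,b\}$ is the part of $\tr(ab)$ which joins $a$
to $b$. On the right, all terms but the first involve only vertices of lower
weight than $(g,n)$. So subtracting $K$ from $T_{g,n}$ subtracts $\d K$ from
$E_{g,n}$, and otherwise changes $E$ only in higher weight.

\begin{lemma}\label{closed}
If $E$ vanishes in weights below $N$, and $(g,n)$ has weight $N$, then
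$\d E_{g,n}=0$.
\end{lemma}

\begin{proof}
The series $Ee^T=\dhat e^T$ is $\dhat$ closed and lies in weights at least $N$.
Its component in $\Fk^{g,n}$ is $E_{g,n}$. As $\tr$ raises weight, the
component of $\dhat(Ee^T)$ in $\Fk^{g,n}$ is $\d E_{g,n}$.
\end{proof}

Formula \eqref{error} and the lemma hold equally over $\K[s,\epsilon]$, with
$\d$ replaced by $\d_s=\d+\epsilon\,\partial/\partial s$.

\subsection{Existence}

\begin{proposition}\label{existence}
There is a vertex series which solves the master equation.
\end{proposition}

\begin{proof}
Start with any vertex series $T$. Its error vanishes in weight $0$. Suppose it
vanishes in weights below $N$, where $N\ge1$, and let $(g,n)$ have weight $N$.
Put $z=\phi_{g,n}(e^T)$. By Lemma~\ref{chain} and \eqref{weights},
\[
\partial z=\phi_{g,n}(Ee^T)=\pi(E_{g,n}).
\]
This is a chain in $U_{g,n}$, so $z$ defines an element of $H^0(B_{g,n})$. By
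Lemmas~\ref{deep} and~\ref{count}, that element is the constant function $1$.
It extends to $X_{g,n}$, so by \eqref{sequence} the cycle $\pi(E_{g,n})$ bounds
in $U_{g,n}$.

Now $E_{g,n}$ is closed and $\pi$ is a quasi-isomorphism. Hence $E_{g,n}=\d K$
for some $K\in\Fk^{g,n}$ of degree $2N$. Subtract $K$ from $T_{g,n}$. Doing so
for each $(g,n)$ of weight $N$ removes the error in that weight. Each vertex is
corrected only once, so the induction yields a solution.
\end{proof}

\begin{proposition}\label{fundamental}
If a vertex series $S$ solves the master equation, then $\phi_{g,n}(e^S)$ is a
cycle representing $[X_{g,n}]$.
\end{proposition}

\begin{proof}
It is a cycle by Lemma~\ref{chain}. Since $X_{g,n}$ is connected, its class is
a multiple of $[X_{g,n}]$. The multiple is $1$ by Lemma~\ref{count}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{uniqueness}
Any two vertex series $S,S'$ which solve the master equation are homotopic, and
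$e^{S'}-e^S$ is $\dhat$ exact.
\end{proposition}

\begin{proof}
By section~\ref{forget} there is $b\in\Fk^{0,3}$ of degree one with
$\d b=S'_{0,3}-S_{0,3}$. The series
\[
H=(1-s)S+sS'+\epsilon\lambda b
\]
has ends $S$ and $S'$, and no error in weight $0$. We correct it without moving
its ends.

Suppose the error vanishes in weights below $N$, where $N\ge1$. For $(g,n)$ of
weight $N$ write $E_{g,n}=\alpha(s)+\epsilon\beta(s)$. The ends of $H$ are
solutions, so $\alpha(0)=\alpha(1)=0$. Lemma~\ref{closed} gives
$\alpha'=\d\beta$. Thus $L(s)=\int_0^s\beta$ satisfies
\[
\d L=\alpha,\qquad \d_sL=E_{g,n},
\]
and $L(1)$ is a cycle of degree $2N$. As $X_{g,n}$ is connected and $B_{g,n}$
is non-empty, \eqref{sequence} shows that $H_{2N}(U_{g,n})=0$. So $L(1)=\d w$
for some $w\in\Fk^{g,n}$. Then $K=L-\d_s(sw)$ vanishes at both ends, and
$\d_sK=E_{g,n}$. Subtract $K$ from $H_{g,n}$. By induction we obtain a
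homotopy.

Write $e^H=Z(s)+\epsilon Y(s)$. The master equation gives $Z'=\dhat Y$, so
$e^{S'}-e^S=\dhat\int_0^1Y$.
\end{proof}

This completes the proof of Theorem~\ref{one}.

\section{The map of Batalin-Vilkovisky algebras}\label{roof}

Proposition~\ref{fundamental} contains all the geometry of Theorem~\ref{two}.
The map $\Phi$ is not multiplicative, however. We repair this by recording the
matchings formally.

For each pair $p$ of discs take variables $x_p$ of degree $2$ and $y_p$ of
degree $1$. Let $R(n)$ be the span of the graded commutative monomials in which
no disc occurs twice. A disc which does not occur is \emph{free}. Put
\[
\W=\bigoplus_n\big(R(n)\otimes A(n)\big)_{S_n},
\]
with the product given by disjoint union, and
\[
\d_\W=\d+\sum_p(\tr_p-y_p)\frac{\partial}{\partial x_p},\qquad
\tr_\W=\sum_{p\text{ free}}y_p .
\]
The summands of $\d_\W$ anticommute and have square zero, and $\d_\W$ is a
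derivation. It does not change the free discs, so it anticommutes with
$\tr_\W$. The operator $\tr_\W$ is an odd sum over pairs, and so has order two
and square zero. Thus $\W$ is a BV algebra.

Write $x_\mu=\prod_{p\in\mu}x_p$. Define $\rho:\W\to\Fk$ and
$\sigma:\W\to\Fbar$ by
\[
\rho(y_{p_1}\cdots y_{p_l}\,a)=\tr_{p_1}\cdots\tr_{p_l}a,\qquad
\sigma(x_\mu a)=\Phi_\mu(a).
\]
The map $\rho$ kills monomials containing an $x$, and $\sigma$ kills those
containing a $y$. Both are multiplicative and respect the BV operators. The
first is a chain map because it sends $\tr_p-y_p$ to zero. The second is a
chain map by Lemma~\ref{chain}.

\begin{lemma}
The map $\rho$ is an isomorphism on $\d$ homology and on $\dhat$ homology.
\end{lemma}

\begin{proof}
Filter $(\W,\d_\W)$ by the number $k$ of variables in a monomial. The part with
$k=0$ is $(\Fk,\d)$, and $\rho$ is the identity on it. For $k>0$ the graded
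piece has differential $\d-\sum y_p\,\partial/\partial x_p$, and is contracted
by $-\frac1k\sum x_p\,\partial/\partial y_p$. This proves the first claim.

For the second, filter by the number of free discs. This number is preserved by
$\rho$, $\d$ and $\d_\W$, and lowered by $\tr$ and $\tr_\W$. Both filtrations
we have used are increasing, exhaustive and bounded below, so the comparison
theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Define $\Psi:\Fk\to\W$ by $\Psi(a)=\sum_\mu x_\mu a$. Directly from the
definitions,
\[
\d_\W\Psi=\Psi\,\d+\Psi\,\tr-\tr_\W\Psi,\qquad \rho\Psi=1,\qquad
\sigma\Psi=\Phi .
\]
So $\widetilde S=\log\Psi(e^S)\in\lambda\W[[\lambda]]$ solves the master
equation, and
\[
\rho(\widetilde S)=S,\qquad \sigma(\widetilde S)=\log\Phi(e^S).
\]
A matching divides the factors of $S^v$ into connected blocks, and $\Phi_\mu$
is the product of the contributions of the blocks. By the exponential formula,
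$\log\Phi(e^S)$ is therefore the connected part of $\Phi(e^S)$. Its component
in $X_{g,n}$ is a fundamental cycle, by Proposition~\ref{fundamental}.

The choice of fundamental cycle does not affect the homotopy class in $\Fbar$,
since $z+s\,\partial b+\epsilon b$ is a homotopy from $z$ to $z+\partial b$.
\end{proof}

\begin{remark}
Two variants of $\Fk$ occur in \cite{Cos}. In one, chains on disconnected
surfaces are replaced by tensor products of chains on the components. In the
other, unstable components are allowed. Neither changes the complexes
$\Fk^{g,n}$ for $2g-2+n>0$ or the equations \eqref{error}, so
Theorem~\ref{one} is unaffected.

For Theorem~\ref{two}, in the first case precede $\Phi_\mu$ by the shuffle
product. In the second, follow plumbing by stabilisation, and let $\Phi_\mu$ be
zero when the plumbed curve has a connected component of unstable type. All
terms in the first identity of Lemma~\ref{chain} have the same topological
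type, so it still holds. Section~\ref{roof} then applies as written.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of
algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic
structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Bre} G.~Bredon, \emph{Sheaf theory}, second edition, Graduate Texts in
Math. 170, Springer, 1997.

\bibitem{CCT} A.~C\u{a}ld\u{a}raru, K.~Costello and J.~Tu, \emph{Categorical
enumerative invariants, I: String vertices}, arXiv:2009.06673.

\bibitem{Cho} M.~Cho, \emph{Open-closed hyperbolic string vertices}, JHEP 05
(2020), 046, arXiv:1912.00030.

\bibitem{Cos} K.~Costello, \emph{The Gromov-Witten potential associated to a
TCFT}, arXiv:math/0509264. See also \emph{The partition function of a
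topological field theory}, J. Topol. 2 (2009), 779--822.

\bibitem{CZ} K.~Costello and B.~Zwiebach, \emph{Hyperbolic string vertices},
JHEP 02 (2022), 002, arXiv:1909.00033.

\bibitem{Har} J.~Harer, \emph{The virtual cohomological dimension of the
mapping class group of an orientable surface}, Invent. Math. 84 (1986),
157--176.

\bibitem{HVZ} E.~Harrelson, A.~Voronov and J.~J.~Z\'u\~niga, \emph{Open-closed
moduli spaces and related algebraic structures}, arXiv:0709.3874.

\bibitem{KSV} T.~Kimura, J.~Stasheff and A.~Voronov, \emph{On operad structures
of moduli spaces and string theory}, Comm. Math. Phys. 171 (1995), 1--25.

\bibitem{SZ} A.~Sen and B.~Zwiebach, \emph{Background independent algebraic
structures in closed string field theory}, Comm. Math. Phys. 177 (1996),
305--326.

\bibitem{Tu} J.~Tu, \emph{Categorical enumerative invariants of the ground
field}, arXiv:2103.01383.

\bibitem{Yu} H.~Yu, \emph{Hyperbolic string vertices as geometric chains},
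arXiv:2611.20615.

\bibitem{Zw} B.~Zwiebach, \emph{Closed string field theory: quantum action and
the Batalin-Vilkovisky master equation}, Nuclear Phys. B 390 (1993), 33--152,
arXiv:hep-th/9206084.

\end{thebibliography}

\end{document}
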